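\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\uH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Restrictions of eigenfunctions and an energy identity]
{Geodesic restrictions of eigenfunctions on hyperbolic surfaces and an energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using representation theory, Reznikov bounded the mean square of the normalized Fourier coefficients of a Laplace eigenfunction along geodesic circles and closed geodesics of a compact hyperbolic surface, uniformly in the eigenvalue. We give one short proof of both bounds. Up to an explicit factor, the square of a coefficient is the energy at infinity of a solution of an ordinary differential equation, and the bounds follow by differentiating this energy. Neither representation theory nor uniform asymptotics of special functions are needed.
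\end{abstract}
\maketitle

\section{Introduction}

\subsection{Maass forms}
Throughout, $Y=\G\backslash\uH$ is a closed oriented surface of curvature $-1$, with area element $dv$ and Laplacian $\Delta\geq0$. By a Maass form we mean a non-constant function $\phi$ on $Y$ with $\Delta\phi=\mu\phi$ and $\int_Y|\phi|^2dv=1$. Thus $\mu\geq\mu_1>0$, where $\mu_1$ is the first positive eigenvalue. We write
\[
\mu=s(1-s)=\tfrac14+t^2,\qquad s=\tfrac12+it .
\]
Either $t$ is real, and we take $t\geq0$, or $s$ is real. In both cases $0<\re s<1$.

\subsection{Restrictions to curves}
For a closed curve $\gamma:\br/\bz\to Y$ of constant speed, put
\begin{gather}
p_n^\gamma(\phi)=\int_0^1\phi(\gamma(\theta))e^{-2\pi in\theta}d\theta,\notag\\
p^\gamma(\phi)=\int_\gamma|\phi|^2d\gamma
=\operatorname{length}(\gamma)\sum_n|p_n^\gamma(\phi)|^2 .\label{parseval}
\end{gather}
For a circle or a geodesic, the generalized period $p_n^\gamma(\phi)$ is the product of a special function and a coefficient $a_n$. Our purpose is to reprove Theorems A and B of A.~Reznikov \cite{R1}, which bound these coefficients on average.

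\subsubsection{Geodesic circles}
Let $\sigma=\sigma(r,y)$ be the image under $\exp_y$ of the circle of radius $r>0$ in $T_yY$. It need not be embedded. Separation of variables (see Section \ref{sep}) gives unique numbers $a_n^\sigma(\phi)$, independent of $r$, such that $p_n^\sigma(\phi)=a_n^\sigma(\phi)\,C_s(r,n)$ for all $r$, where
\begin{equation}\label{C}
C_s(r,n)=\frac1{2\pi}\int_{-\pi}^{\pi}(\cosh r-\sinh r\cos x)^{-s}e^{-inx}dx .
\end{equation}

\begin{thmA}
There is a constant $C_Y$ such that every geodesic circle $\sigma$, every Maass form $\phi$ and every $T\geq1$ satisfy
\[
\sum_{|n|\leq T}|a_n^\sigma(\phi)|^2\leq C_Y\max\{T,\sqrt\mu\}.
\]
\end{thmA}

\begin{corA}
For a fixed circle $\sigma$ we have $p^\sigma(\phi)\ll\mu^{1/6}$ and $|p_0^\sigma(\phi)|\ll1$.
\end{corA}

\subsubsection{Closed geodesics}
Let $\ell$ be a closed geodesic of length $l$, simple or not. Its coefficients are defined by $p_n^\ell(\phi)=a_n^\ell(\phi)\,G_s(l,n)$, where, with $k=2\pi n/l$,
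\begin{equation}\label{G}
G_s(l,n)=\int_\br\frac{|v|^{s-1-ik}}{(1+v^2)^{s}}\,dv
=\frac{\G(\frac{s+ik}2)\,\G(\frac{s-ik}2)}{\G(s)} .
\end{equation}

\begin{thmB}
There is a constant $C_\ell$, depending only on $Y$ and $l$, such that every Maass form $\phi$ and every $T\geq1$ satisfy
\[
\sum_{|n|\leq T}|a_n^\ell(\phi)|^2\leq C_\ell\max\{T,\sqrt\mu\}.
\]
\end{thmB}

\begin{corB}
For a fixed closed geodesic $\ell$ we have $p^\ell(\phi)\ll\mu^{1/4}$ and $|p_0^\ell(\phi)|\ll1$.
\end{corB}

\subsubsection{Normalization}
The functions \eqref{C} and \eqref{G} are the values of the model functionals of \cite{R1} on the spherical vector. They are denoted there by $c_{n,\lambda}$ and $b_{n,\lambda}$, with $\lambda=1-2s$. So our $a_n$ are the coefficients of \cite{R1}, apart from the labelling of characters and fixed factors coming from the choice of measures.

Using $1-s$ in place of $s$ gives a second sequence $\tilde a_n$. If $\mu\geq1/4$, this replacement conjugates \eqref{C} and \eqref{G}, and therefore
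\begin{equation}\label{sym}
|a_n|^2=|a_n\tilde a_n| .
\end{equation}
The finitely many forms with $\mu<1/4$ are set aside in \cite{R1}. We include them by taking \eqref{sym} as the meaning of $|a_n|^2$ in the theorems. For circles this amounts to using unit vectors in the complementary series.

\subsection{The method}
Let $r$ be the distance in $\uH$ from the centre of the circle, or from the geodesic. The $n$-th Fourier coefficient $f(r)$ of $\phi$ solves a second order equation. As $r\to\infty$ this equation tends to $f''+f'+\mu f=0$, which conserves the quantity $e^r(f'^2+ff'+\mu f^2)$. We use the corresponding energy $E_n(r)$ for the true equation, and three facts.
\begin{enumerate}
\item[(i)] $|E_n(\infty)|$ is a constant times $t\coth(\pi t)|a_n|^2$. This is a limit for fixed $n$ and $\mu$, so dominated convergence is enough to compute it.
\item[(ii)] For $|n|\leq T$, the derivative $E_n'$ is exponentially small compared with the $H^1$-density of the $n$-th mode beyond a radius $R$ with $e^R\asymp\max\{1,T/\sqrt\mu\}$.
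\item[(iii)] A ball of radius $R$ covers $Y$ at most $O(e^R)$ times.
\end{enumerate}
Together they give $\sqrt\mu\sum_{|n|\leq T}|a_n|^2\ll\mu e^R$, which is the assertion.

\subsection{Remarks}

1. The proof in \cite{R1} (see also \cite{R2}) follows the method of J.~Bernstein and Reznikov \cite{BR}, as does the work of J.~M\"ollers and B.~\O rsted \cite{MO} in higher dimensions. It passes to the representation of $PGL_2(\br)$ generated by $\phi$, identifies it with an explicit model, and applies a multiplicity one theorem. It then needs a family of test vectors for each type of curve, with estimates stable under small translations in the group. None of these steps occurs below.

2. The closest argument we know is that of J.~Jung \cite[\S3.2]{Ju}, who obtains Theorem A for large $\mu$ from Parseval's identity and (iii). This scheme goes back to Hardy and Hecke for expansions at a cusp (see \cite[Chapter 3]{Iw}), and we use it too. Its difficult step is a lower bound for the special functions that is uniform in both $n$ and $\mu$. Jung takes this from T.~M.~Dunster's turning point asymptotics for conical functions \cite{Du}. What we add is that (i) and (ii) replace this step, and that they apply equally to closed geodesics.

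3. The tools themselves are classical. Energy functions for second order equations appear in the theorem of Sonin \cite[\S7.31]{Sz}. Integrating their derivative against a cutoff is the one-dimensional form of Rellich's identity, which is used for restriction problems in \cite{HT} and \cite{CHT}. The idea of extracting a boundary value with the operator $\partial_r+s$ is found in J.-P.~Otal's note \cite{Ot}. For the relation between the $L^2$-norm of a boundary value and the size of an eigenfunction at infinity, see R.~Strichartz \cite{Str}.

4. The corollaries are known on general compact surfaces: see \cite{Ta}, \cite{BGT} for the norms and \cite{Ze} for the periods. We include them for completeness. Their deduction from the theorems follows \cite{R1}, and we claim no simplification there.

Section \ref{sep} sets up the differential equation. Theorems A and B are proved together in Section \ref{energy}, and the corollaries in Section \ref{restr}. In Sections \ref{sep} and \ref{energy}, constants implied by $\ll$ depend only on $Y$ and, for a geodesic, on $l$.

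\section{Separation of variables and eigenfunctions}\label{sep}

\subsection{The radial equation}
Lift $\phi$ to $\uH$. Take polar coordinates about a lift of $y$, or Fermi coordinates about a lift of $\ell$, in which case $r\in\br$ is the signed distance. The metric is $dr^2+w(r)^2dx^2$ and $\phi(r,x)$ has period $L$ in $x$, where
\[
(w,L)=(\sinh r,\,2\pi)\ \text{ for circles},\qquad
(w,L)=(\cosh r,\,l)\ \text{ for geodesics}.
\]
For $n\in\bz$ put $k=2\pi n/L$ and
\[
f_n(r)=\frac1L\int_0^L\phi(r,x)e^{-ikx}dx .
\]
For a geodesic we replace $f_n$ by its even part, which does not change $f_n(0)=p_n^\ell(\phi)$. Since $-\Delta=\partial_r^2+(w'/w)\partial_r+w^{-2}\partial_x^2$, the function $f_n$ solves
\begin{equation}\label{ode}
f''+\frac{w'}{w}f'+qf=0,\qquad q=\mu-\frac{k^2}{w^2}.
\end{equation}

Call a solution \emph{regular} if it is smooth on $[0,\infty)$ and $wf'$ vanishes at $0$. In both cases $f_n$ is regular. Any two regular solutions $f,g$ are linearly dependent, because $w(f'g-fg')$ is constant and vanishes at $0$. This applies to the real and imaginary parts of $f_n$. Multiplying $f_n$, $a_n$ and $\tilde a_n$ by a constant of modulus one, we may therefore assume that \emph{$f_n$ is real}.

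\subsection{Model solutions}
For circles and for geodesics respectively, put
\begin{align*}
\Phi_s(r)&=\int_{-\pi}^{\pi}(\cosh r-\sinh r\cos x)^{-s}e^{-ikx}dx,\\
\Phi_s(r)&=\sum_\pm\int_\br(\cosh r\cosh x\pm\sinh r)^{-s}e^{-ikx}dx .
\end{align*}
Each bracket is the reciprocal of a Poisson kernel written in our coordinates, so its power $-s$ is an eigenfunction of $\Delta$ with eigenvalue $\mu$. In the second case this power and its derivatives decay exponentially in $x$, and $\Phi_s$ is even. Hence in both cases $\Phi_s$ is a regular solution of \eqref{ode}, and so is $\Phi_{1-s}$. By \eqref{C}, and by \eqref{G} with $|v|=e^x$, we have respectively
\begin{equation}\label{match}
\Phi_s(r)=2\pi\,C_s(r,n),\qquad \Phi_s(0)=2^sG_s(l,n).
\end{equation}

\begin{lem}\label{limit}
Fix $n$ and $s$ with $0<\re s<1$. In both cases $\Phi_s$ is bounded, and
\[
\lim_{r\to\infty}e^{(1-s)r}\bigl(\Phi_s'(r)+s\Phi_s(r)\bigr)
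=4\sqrt\pi\,\frac{\G(s+\frac12)}{\G(s)} .
\]
\end{lem}

\begin{proof}
For circles substitute $\xi=\tan(x/2)$ and put $D=1+\xi^2$. For geodesics substitute $\xi=\tanh(x/2)$ in the term with the minus sign and $\xi=\coth(x/2)$ in the other, and put $D=|1-\xi^2|$. Each bracket becomes $(e^{-r}+e^r\xi^2)/D$, and $|dx|=2|d\xi|/D$. Thus
\[
\Phi_s(r)=2\int_\br(e^{-r}+e^r\xi^2)^{-s}\omega(\xi)\,d\xi,
\qquad \omega(\xi)=D^{s-1}e^{-ikx(\xi)} .
\]
This is bounded, since $e^{-r}+e^r\xi^2\geq2|\xi|$ and $|\xi|^{-s}\omega(\xi)$ is integrable. Differentiation gives
\[
e^{(1-s)r}(\Phi_s'+s\Phi_s)
=4s\int_\br\frac{\omega(\xi)\,e^r\,d\xi}{(1+e^{2r}\xi^2)^{s+1}} .
\]
The range $|\xi|\geq\frac12$ contributes $O_s(e^{-r})$. On $|\xi|\leq\frac12$ the function $\omega$ is continuous, and $\omega(0)=1$. Putting $v=e^r\xi$, we find by dominated convergence that the limit is
\[
4s\int_\br\frac{dv}{(1+v^2)^{s+1}}=4s\,\frac{\sqrt\pi\,\G(s+\frac12)}{\G(s+1)} .\qedhere
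\]
\end{proof}

\subsection{Coefficients of proportionality}
By the lemma, neither $\Phi_s$ nor $\Phi_{1-s}$ vanishes identically. So there are constants $\alpha_n,\beta_n$ with
\begin{equation}\label{prop}
f_n=\alpha_n\Phi_s=\beta_n\Phi_{1-s},\qquad |a_n|^2=c\,|\alpha_n\beta_n| .
\end{equation}
The last equality follows from \eqref{match} and \eqref{sym}, with $c=4\pi^2$ for circles and $c=2$ for geodesics.

\section{Energy and periods}\label{energy}

\subsection{The energy identity}
With $f=f_n$, define for $r\geq1$
\[
E_n=e^r\bigl(f'^2+ff'+qf^2\bigr),\qquad H_n=e^r\bigl(f'^2+\mu f^2\bigr).
\]
The product rule gives $e^{-r}E_n'=(2f'+f)(f''+f'+qf)+q'f^2$. Hence, by \eqref{ode},
\begin{equation}\label{dE}
E_n'=e^r\Bigl(\bigl(1-\tfrac{w'}{w}\bigr)(2f'+f)f'+q'f^2\Bigr).
\end{equation}
To find the energy at infinity, use $\mu=s(1-s)$ to write
\[
E_n=e^{(1-s)r}(f'+sf)\cdot e^{sr}\bigl(f'+(1-s)f\bigr)-\frac{k^2e^r}{w^2}f^2 .
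\]
The last term tends to $0$ because $f$ is bounded. Put $f=\alpha_n\Phi_s$ in the first factor and $f=\beta_n\Phi_{1-s}$ in the second. Lemma \ref{limit} and Euler's reflection formula give
\[
E_n(\infty)=16\pi\,\frac{\G(1+it)\G(1-it)}{\G(\frac12+it)\G(\frac12-it)}\,\alpha_n\beta_n
=16\pi\,t\coth(\pi t)\,\alpha_n\beta_n ,
\]
where $t\coth(\pi t)=1/\pi$ at $t=0$. The ratio $t\coth(\pi t)/\sqrt\mu$ is a positive continuous function of $\mu>0$ and tends to $1$ as $\mu\to\infty$. Since $\mu\geq\mu_1$, we obtain from \eqref{prop}
\begin{equation}\label{lower}
\sqrt\mu\,|a_n|^2\ll|E_n(\infty)| .
\end{equation}

\subsection{Geometric inequality}

\begin{lem}\label{geom}
For every $\rho\geq1$ we have $\displaystyle\sum_{n\in\bz}\int_1^\rho H_n\,dr\ll\mu e^\rho$.
\end{lem}

\begin{proof}
Let $F=|\nabla\phi|^2+\mu|\phi|^2$, so that $\int_YF\,dv=2\mu$. Bessel's inequality for $\phi$ and $\partial_r\phi$ gives
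\[
\sum_n\bigl(f_n'(r)^2+\mu f_n(r)^2\bigr)\leq\frac1L\int_0^LF(r,x)\,dx ,
\]
where for a geodesic the right side is to be averaged over $\pm r$. Now $dv=w\,dr\,dx$, and $e^r\leq3w$ for $r\geq1$. The region $|r|\leq\rho$, $0\leq x<L$ lies in the ball $B\subset\uH$ of radius $\rho+L$ about the point $r=x=0$. So the sum in the lemma is $\ll\int_BF\,dv$.

Let $\delta$ be the injectivity radius of $Y$. The discs of radius $\delta$ about the points of a $\G$-orbit in $B$ are disjoint, and lie in a ball of radius $\rho+L+\delta$, whose area is $\ll e^\rho$. Hence each point of $Y$ has $\ll e^\rho$ preimages in $B$, and $\int_BF\,dv\ll e^\rho\int_YF\,dv$.
\end{proof}

\subsection{Average bound}

\begin{proof}[Proof of Theorems A and B]
Define $R\geq1$ by $e^{R-1}=\max\{1,T/\sqrt\mu\}$. Let $|n|\leq T$, so that $k^2\ll\mu e^{2R}$. For $r\geq R$ we have
\[
|q|\ll\mu,\qquad |q'|=\frac{2k^2w'}{w^3}\ll\mu e^{2(R-r)},\qquad
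\Bigl|1-\frac{w'}w\Bigr|\ll e^{-2r}.
\]
Also $|ff'|\ll f'^2+\mu f^2$, since $\mu\geq\mu_1$. The definition of $E_n$ and \eqref{dE} therefore give
\[
|E_n|\ll H_n,\qquad |E_n'|\ll e^{2(R-r)}H_n\qquad(r\geq R).
\]
Consequently
\[
|E_n(\infty)|=\Bigl|\int_R^\infty\bigl((1-e^{2(R-r)})E_n\bigr)'dr\Bigr|
\ll\int_R^\infty e^{2(R-r)}H_n\,dr .
\]
Sum this over $|n|\leq T$ and apply Lemma \ref{geom} on each interval $[R+j,R+j+1]$. With \eqref{lower} we get
\[
\sqrt\mu\sum_{|n|\leq T}|a_n|^2\ll\sum_{j\geq0}e^{-2j}\mu e^{R+j}\ll\mu e^R
=e\sqrt\mu\,\max\{T,\sqrt\mu\}.\qedhere
\]
\end{proof}

\begin{rem}
The same proof applies to non-constant $L^2$-eigenfunctions for any lattice $\G\subset PSL_2(\br)$, with constants that also depend on the origin $z_0$ of the coordinates. Only the count in Lemma \ref{geom} changes. One counts the $g\in\G$ with $\mathrm d(z,g^{-1}z_0)\leq\rho+L$, by placing disjoint discs about the points of the discrete set $\G z_0$ and multiplying by the order of the stabilizer of $z_0$.
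\end{rem}

\section{Restriction to closed geodesics and geodesic circles}\label{restr}

The curve is now fixed, and implied constants may depend on it. Discarding finitely many eigenvalues, we assume that $t\geq1$.

\subsection{Spectral density}
Put $m_n=C_s(r,n)$ and $\kappa=1/3$ for a circle. Put $m_n=G_s(l,n)$ and $\kappa=1/4$ for a geodesic.

\begin{lem}\label{dens}
We have $|m_n|\ll t^{-\kappa}$ for all $n$, and $|m_0|\ll t^{-1/2}$. Moreover, there is $M\geq1$, depending only on the curve, such that $|m_n|\ll|n|^{-1}$ for $|n|\geq Mt$.
\end{lem}

\begin{proof}
For a geodesic, Stirling's formula applied to \eqref{G} gives
\[
|m_n|^2\ll(1+|t+k|)^{-1/2}(1+|t-k|)^{-1/2}e^{-\pi\max\{0,|k|-t\}},
\]
which implies all three bounds.

For a circle, put $g(x)=\log(\cosh r-\sinh r\cos x)$, so that
\[
m_n=\frac1{2\pi}\int_{-\pi}^\pi e^{-g/2}e^{-i(tg+nx)}dx .
\]
We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}. It states that if $A,\psi$ are smooth on a compact interval $I$, $\psi$ is real and $|\psi^{(j)}|\geq\Lambda>0$, with $\psi'$ monotone when $j=1$, then
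\[
\Bigl|\int_IAe^{i\psi}dx\Bigr|\leq c_j\Lambda^{-1/j}\Bigl(\sup_I|A|+\int_I|A'|\,dx\Bigr).
\]
The functions
\[
g'=e^{-g}\sinh r\sin x,\qquad g''=e^{-2g}\sinh r\,(\cosh r\cos x-\sinh r)
\]
have only simple zeros. So we can split $[-\pi,\pi]$ into finitely many intervals, depending only on $r$, on each of which $g'$ is monotone, one of $|g''|,|g'''|$ is bounded away from zero, and so is one of $|g'|,|g''|$. Taking $j\in\{2,3\}$ gives the first bound, and taking $j\in\{1,2\}$ gives the second. For the third take $j=1$ and $M=1+2\max|g'|$, so that $|tg'+n|\geq|n|/2$.
\end{proof}

\subsection{Proof of Corollaries A and B}
Split the sum in \eqref{parseval} at $|n|=Mt$, and split its tail into dyadic blocks. Theorems A and B and Lemma \ref{dens} give
\[
p^\gamma(\phi)\ll\sum_n|a_n|^2|m_n|^2
\ll t^{1-2\kappa}+\sum_{j\geq0}\frac{2^jt}{(2^jt)^2}\ll\mu^{1/2-\kappa}.
\]
This is $\mu^{1/6}$ for a circle and $\mu^{1/4}$ for a geodesic. Finally, the theorems with $T=1$ give $|a_0|\ll t^{1/2}$, whence $|p_0^\gamma(\phi)|=|a_0m_0|\ll1$. \qed

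\end{document}
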